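\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lp}{\lessapprox}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{Convex Forms That Are Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Blekherman showed that a convex form in many variables need not be a sum of squares. We prove a theorem in the opposite direction. In at most five variables, a convex form of large degree is a sum of squares provided that its level surface has bounded curvature and satisfies one of two nondegeneracy conditions. The surface need not be close to an ellipsoid. This follows from a weighted Fej\'er--Riesz type bound that holds in any number of variables and does not raise the degree. The squares are built from Gaussian beams along real projective lines.
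\end{abstract}
\maketitle

\section{Introduction and Results.}
Let $P_{n,2d}$ be the space of real forms of degree $2d$ in $n\ge3$ variables, and let $Sq_{n,2d}$ and $K_{n,2d}$ be the cones of sums of squares and of convex forms. If $p\in K_{n,2d}$ is positive definite, then $p^{1/2d}$ is a norm with unit sphere $\{p=1\}$. We will keep the geometry of this surface under control and let the degree grow.

Let $N$ be a norm on $\R^n$, smooth away from the origin. We call $N$ \emph{$M$-regular} if $M^{-1}\le N(x)\le M$ and $\|D^2N(x)\|\le M$ for $|x|=1$, and at least one of the following holds:
\begin{itemize}
\item[(a)] $D^2N(x)[v,v]\ge M^{-1}|v|^2$ whenever $|x|=1$ and $v\perp x$;
\item[(b)] for every two-dimensional subspace $\Pi$ and every unit vector $v$ there is $x\in\Pi$ with $|\nabla N(x)\cdot v|\ge M^{-1}$.
\end{itemize}
Condition (a) bounds the principal curvatures of $\{N=1\}$ from below. Condition (b) allows them to vanish. It says that no cylinder is tangent to the surface along a whole central plane section.

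\subsection{General Bound.} Our main estimate is the following.

\begin{theorem}\label{main}
For all $n\ge3$ and $M$ there are $C$ and $d_0$ with the following property. If $N$ is $M$-regular and $d\ge d_0$, then there is $\sigma\in Sq_{n,2d}$ with
$$|\sigma-N^{2d}|\le \frac{C\log^4d}{d}\,N^{2d},$$
such that $\sigma+f\in Sq_{n,2d}$ for every $f\in P_{n,2d}$ satisfying
$$|f|\le d^{-(n-2)/4}(\log d)^{-C}N^{2d}.$$
\end{theorem}

Positivity theorems such as \cite{Rez} produce sums of squares after raising the degree. Here the degree is not raised, and $f$ may oscillate as fast as its degree allows. Also, the size of $f$ is measured pointwise against $N^{2d}$. For a fixed non-Euclidean norm this weight varies over the sphere by a factor exponential in $d$, in every linear coordinate system.

\subsection{Convex Forms.} Parrilo asked whether $K_{n,2d}\subset Sq_{n,2d}$. Blekherman \cite{Ble} proved that this fails for fixed $2d\ge4$ and large $n$, and Saunderson \cite{Sau} found a quartic counterexample in $272$ variables. Beyond Hilbert's cases, the inclusion was proved for quaternary quartics by El Khadir \cite{ElK} and for ternary sextics by Mao and Wang \cite{MW}. Both proofs use the explicit description of the dual of $Sq_{n,2d}$ available in those two cases.

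The exponent $(n-2)/4$ is less than $1$ exactly when $n\le5$. This gives a positive answer for regular forms in all large degrees.

\begin{theorem}\label{five}
Let $n\le5$. For every $M$ there is $d_0$ such that, for $d\ge d_0$, every form $p\in K_{n,2d}$ for which $p^{1/2d}$ is an $M$-regular norm is a sum of squares.
\end{theorem}

In particular, the theorem applies to all convex forms of large degree for which $\{p=1\}$ has principal curvatures between two given positive constants. In three and four variables we need no condition on the derivatives of $p$ other than convexity.

\begin{theorem}\label{four}
Let $n\le4$. For every $M$ there is $d_0$ such that, for $d\ge d_0$ and any $M$-regular norm $N$, every $p\in K_{n,2d}$ with $N^{2d}\le p\le d^{1/10}N^{2d}$ is a sum of squares.
\end{theorem}

These results do not settle Parrilo's question in few variables. They do not cover level surfaces that develop sharp edges as $d$ grows, or for which both (a) and (b) degenerate. We do not compute $d_0$, and we make no claim about convex forms for $n\ge6$.

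We borrow several tools. Extending a weight by Poisson integrals along lines, testing plurisubharmonicity by line integrals of the Hessian, and then applying H\"ormander's theorem is the method of Cohen \cite{Coh}, whose last step follows Bourgain. For $n=3$ the plurisubharmonicity of our weight also follows from the embedding of three-dimensional normed spaces in $L_0$ \cite{KKYY}. Approximation of $N^{2d}$ by forms is studied in \cite{BK,Col}. Wave packets and Gaussian beams are classical \cite{CF,Ral}, and formula \eqref{A0} is modeled on Kuranishi's change of phase and on the weighted integral formulas of \cite{BA}.

We begin by describing how a form bounded by $N^{2d}$ can grow at complex points.

\section{The Complex Weight.}
Fix an $M$-regular norm $N$ and one of the conditions (a), (b) that it satisfies. Constants $c,C$ and implied constants depend only on $n$ and $M$, and $d$ is large. Put
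$$m=n-1,\quad k=n-2,\quad \lambda=\log d,\quad s=d^{-1/2},\quad s_1=\lambda^4/d,\quad \varphi=\log N.$$
We write $A\lp B$ or $A=\tO(B)$ if $|A|\le\lambda^CB$. A quantity is \emph{negligible} if it is $O(d^{-j})$ for every $j$, as $e^{-c\lambda^2}$ is. The letter $\varepsilon$ always denotes such a quantity. A \emph{line} is a line in $\R P^m$.

\subsection{The Use of Convexity.}
Take orthonormal coordinates $(x_1,x_2,x')\in\R^2\times\R^k$, possibly followed by a shear $x'\mapsto x'-\alpha_1x_1-\alpha_2x_2$ with $|\alpha|\le1$. Write $(\theta,v)$ for the point $(\cos\theta,\sin\theta,v)$ and $\av{\cdot}$ for the mean over $\theta$. Put
$$h(\theta)=\varphi(\theta,0),\qquad g(\theta)=\nabla_v\varphi(\theta,0).$$
Then $h$ is $\pi$-periodic and $g$ is antiperiodic, meaning $g(\theta+\pi)=-g(\theta)$. Both $h'$ and $g$ are uniformly Lipschitz. Let $\mathcal X$ be the closure in $C^1\times C^0$ of the pairs $(h,g)$ arising from all such coordinates and all $M$-regular norms satisfying the chosen condition. This set is compact.

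Let $\mu$ be an antiperiodic $\R^k$-valued trigonometric polynomial and let $\nu=\mu(\theta)\cdot v$. Bound $N$ at $(\theta,v)$ from below using its tangent plane at $(\theta+\nu,0)$, and take logarithms. For small $v$ this gives
\begin{equation}\label{tangent}
\varphi(\theta,v)\ge (h-\nu h'+v\cdot g)(\theta+\nu)-R(\theta,v)+c_0|v|^2-O_\mu(|v|^3),
\end{equation}
where $R=\frac12\nu^2+\frac12(v\cdot g(\theta)-\nu h'(\theta))^2$. Here $c_0>0$ in case (a), and $c_0=0$ in case (b). Define the quadratic form
$$B_\mu(v)=\av{\nu\, v\cdot g'-\tfrac12\nu^2h''-R}.$$
Integration by parts shows that $B_\mu$ depends continuously on $(h,g)\in\mathcal X$.

\begin{lemma}\label{wirt}
For each $(h,g)\in\mathcal X$ there is $\mu$ such that $B_\mu(v)+c_0|v|^2$ is positive definite.
\end{lemma}
\begin{proof}
Put $N_0=e^h$, $K=N_0+N_0''$ and $b=N_0\,v\cdot g$. Since $D^2N$ is bounded and positive semidefinite, $K\ge0$ and $b'^2\le CK|v|^2$. These inequalities pass to limits in $\mathcal X$. We have
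$$B_\mu(v)=\av{\frac{\nu b'}{N_0}-\frac{K\nu^2}{2N_0}-\frac{b^2}{2N_0^2}}.$$
Let $\mu$ tend to $(N_0g)'/K$ in $L^2(K\,d\theta)$. Then $2B_\mu(v)$ tends to $\av{b'^2/(KN_0)-b^2/N_0^2}$.

Write the planar gradient $(N_0+iN_0')e^{i\theta}$ as $\rho e^{i\vartheta}$, and write $b=\rho U(\vartheta)$. Then $U$ is an antiperiodic $H^1$ function, and
$$\frac{b'^2}{KN_0}=\vartheta'(h'U+U')^2,\qquad \frac{b^2}{N_0^2}=(1+h'^2)U^2,\qquad h''=(\vartheta'-1)(1+h'^2).$$
Integrating the cross term by parts, we get
$$\int\Big(\frac{b'^2}{KN_0}-\frac{b^2}{N_0^2}\Big)d\theta=\int(U'^2-U^2)\,d\vartheta\ge0,$$
by Wirtinger's inequality. This settles case (a). Equality for some $v\ne0$ would make $b$ a linear combination of the two components of the planar gradient. Condition (b), which also passes to limits, excludes this.
\end{proof}

By compactness finitely many $\mu$ suffice. Averaging the quadratic terms of \eqref{tangent} therefore gives
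\begin{equation}\label{xray}
c|v|^2\le\av{D_v^2\varphi(\theta,0)[v,v]}\le C|v|^2.
\end{equation}

\subsection{Extension to Complex Points.}
For $z\in\C^n\setminus0$, and for real $x\perp y$ with $|x|=1$, define
$$V(z)=\log2+\av{\varphi(\re e^{i\theta}z)},\qquad H_x(y)=\frac1\pi\int_0^\infty\big(\varphi(x+ty)+\varphi(x-ty)-2\varphi(x)\big)\frac{dt}{t^2}.$$
We extend $H_x$ to $\R^n$ by orthogonal projection, and put $\ell_x(z)=\nabla N(x)\cdot z$. The function $V$ is locally H\"older continuous, $V(cz)=V(z)+\log|c|$, and $V=\varphi$ on $\R^n$. The substitution $t=\tan\theta$ gives
\begin{equation}\label{poisson}
V(x+iy)=\frac1\pi\int_\R\frac{\varphi(x+ty)}{1+t^2}\,dt.
\end{equation}
Thus $V$ is harmonic on each half of each complexified line. By the maximum principle, a form with $|f|\le N^{2d}$ on $\R^n$ satisfies $|f|\le e^{2dV}$ on $\C^n$.

\begin{lemma}\label{weight}
The function $V$ is plurisubharmonic. The function $H_x$ is the support function of a symmetric convex body $\Omega_x\subset x^\perp$ with radii of curvature in $[c,C]$. As a function of $x$ it has modulus of continuity $Ct\log(1/t)$. For small $z\in\C^n$,
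\begin{equation}\label{expand}
V(x+z)=\log|\ell_x(x+z)|+H_x(\im z)+O\big(|z|^2\log(1/|z|)\big).
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $x_\theta=\re e^{i\theta}z$ spans a plane. The complex Hessian of $V$ at $z$ is $A/4$, where $A=\av{D^2\varphi(x_\theta)}$. By homogeneity, $D^2\varphi(x_\theta)x_0=-\frac{d}{d\theta}(\sin\theta\,\nabla\varphi(x_\theta))$. Hence $Ax_0=0$, and likewise $A$ annihilates the whole plane. Replacing the ellipse $x_\theta$ by the unit circle of the plane multiplies $A$ by a positive number. So $A\succeq0$ by \eqref{xray}. At a real point $x$ the sub-mean inequality holds because $V\ge\log|\ell_x|$, with equality at $x$. This proves plurisubharmonicity.

For $|y|=1$ the Hessian of $H_x$ at $y$ is the matrix $A$ for $z=x+iy$, restricted to $x^\perp$. So \eqref{xray} gives the claim about $\Omega_x$. Moving the orthonormal pair $(x,y)$ by a distance $\rho$ changes the second difference in the definition of $H_x$ by $O(\min(t^2,\rho t,\rho))$. This gives the modulus of continuity.

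Finally, \eqref{poisson} gives $V(x+iy)=\varphi(x)+H_x(y)+O(|y|^2)$ for $y\perp x$. To get \eqref{expand}, multiply $x+z$ by a scalar near $1$ that makes its real part a unit vector orthogonal to its imaginary part.
\end{proof}

We regard $\Omega_x$ as a subset of the cotangent space of $\R P^m$. Each oriented line $\xi$ through $x$, with tangent vector $y$, determines the point $\omega_\xi=-\nabla H_x(y)$. The map $\xi\mapsto\omega_\xi$ is bi-Lipschitz onto $\partial\Omega_x$.

\begin{lemma}\label{horm}
Let $G$ be a holomorphic section of $\mathcal O(d)$ on an open subset of $\C P^m$, and let $0\le\chi\le1$ be a cutoff supported there with $|\nabla\chi|\le d^C$. Suppose that $|G|e^{-dV}$ is negligible where $\chi\ne1$. Then there is a complex form $q$ of degree $d$ such that $|q-\chi G|e^{-dV}$ is negligible everywhere.
\end{lemma}
\begin{proof}
We use H\"ormander's theorem in the following form \cite{Dem}. If a line bundle on $\C P^m$ has a continuous metric with curvature at least the Fubini--Study form, then every $\bar\partial$-closed $L^2$ form of type $(m,1)$ with values in it has a $\bar\partial$-primitive of at most $C$ times its $L^2$ norm.

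Apply this to $\mathcal O(d+n)$, with the metric $e^{-2dV}$ times the Fubini--Study metric of $\mathcal O(n)$. We obtain a section $u$ of $\mathcal O(d)$ with $\bar\partial u=G\bar\partial\chi$ and negligible weighted $L^2$ norm. On balls of radius $d^{-C}$ the weight is constant up to a bounded factor. So the interior estimate for $\bar\partial$ makes $|u|e^{-dV}$ negligible pointwise. Take $q=\chi G-u$.
\end{proof}

\subsection{Norms and Operators.}
Let $\varphi_*=\log N_*$ be a smooth symmetric average of $\varphi$ over rotations by angles at most $s$. On the sphere, $|\varphi_*-\varphi|\lesssim s^2$, $|\nabla(\varphi_*-\varphi)|\lesssim s$, and $|D^j\varphi_*|\lesssim s^{2-j}$ for $j\ge2$. In particular $N_*^{2d}$ is comparable to $N^{2d}$.

For a complex function $f$ on $\R^n$, homogeneous of degree $2d$, put $f^\sharp=f/N_*^{2d}$ and $\|f\|_\infty=\sup|f^\sharp|$. Let $\|f\|_s$ be the largest $L^2$ average of $f^\sharp$ over a spherical cap of radius $s$. We write $f\simeq f'$ if $\|f-f'\|_\infty$ is negligible. For forms, \eqref{expand} and Cauchy's estimate give $|\nabla f^\sharp|\lesssim d\|f\|_\infty$, and so $\|f\|_\infty\le d^C\|f\|_s$.

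An \emph{amplitude of size $A$ at scale $r$} on $\R^j$ is a measurable function $B(y,\omega;x,x')$, with $\omega$ in a bounded set, that vanishes unless $|x-y|,|x'-y|\lp r$, and whose derivatives in $(x,x')$ of each order $l\ge0$ are $\tO(Ar^{-l})$.

\begin{lemma}\label{CV}
For such $B$, the operator with kernel $d^jr^{-j}\iint e^{2id\omega\cdot(x-x')}B\,d\omega\,dy$ has norm $\tO(A)$ on $L^2(\R^j)$.
\end{lemma}
\begin{proof}
Expand $B$ in a Fourier series in $(x-y,x'-y)$ on a cube of side $\lambda^Cr$, times cutoffs $\chi(x-y)\chi(x'-y)$. The suprema over $(y,\omega)$ of the coefficients have sum $\tO(A)$. For fixed $y$, each term gives a Fourier multiplier placed between two modulated cutoffs. Apply Plancherel's theorem, and then Cauchy--Schwarz in $y$.
\end{proof}

All our kernels will live within distance $\tO(s)$ of the diagonal, so the same bounds hold for $\|\cdot\|_s$.

\section{Short Gaussians.}
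Fix a real linear functional $L$ that is nonnegative on $Sq_{n,2d}$, and extend it to complex forms. For complex forms $q,q'$ of degree $d$ we have
\begin{equation}\label{CS}
2|L(qq')|\le L(|q|^2)+L(|q'|^2).
\end{equation}
Let $\Gamma$ be the maximum of $|L(f)|$ over complex forms with $\|f\|_s\le1$.

We will bound $L(f)$ in two steps. Near a point $y$ the frequencies of $f^\sharp$ lie in $2d\,\Omega_y$. In this section we treat the frequencies in the interior. In the next we treat those near the boundary, which cannot be localized without raising the degree.

Let $\delta$ be $1/2$ or $d^{-1/4}$, and put $r=\lambda^2/(\delta d)$. For a unit vector $y$ use the coordinate $t=x/(x\cdot y)-y$. Let $\chi(t)$ be a radial cutoff, equal to $1$ for $|t|\le\lambda r$ and supported in $|t|<2\lambda r$. Define
$$G_{y,\omega}=\ell_y^d\exp\big(id\,\omega\cdot t-t\cdot t/2r^2\big).$$
Let $\omega\in(1-\delta)\Omega_y$ and let $t$ be complex with $|t|\le2\lambda r$. By \eqref{expand},
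$$|G_{y,\omega}|e^{-dV}\lesssim\exp\Big(-\delta dH_y(\im t)+\frac{|\im t|^2-|\re t|^2}{2r^2}\Big)\le e^{-|t|^2/2r^2}.$$
So Lemma \ref{horm} approximates $\chi G_{y,\omega}$ by a form $q_{y,\omega}$, and $|q_{y,\omega}|^2\simeq|q_{y,0}|^2$. Put
$$\sigma_\delta=Z_1^{-1}\int|q_{y,0}|^2dy,\qquad Z_1=\int\chi^2e^{-|t|^2/r^2}dy,\qquad\sigma=\sigma_{1/2}.$$
By rotation invariance $Z_1$ does not depend on $x$. The forms $\sigma_\delta$ are sums of squares and do not depend on $L$. Since $|\ell_y(x)|/N(x)=1-O(|t|^2)$, we have
\begin{equation}\label{sigma}
\sigma=(1+O(\lambda^4/d))N^{2d}.
\end{equation}

For a bounded function $b(y,\omega)$ define
\begin{align*}
c_f(y,\omega)&=(d/\pi)^m\int\chi f\ell_y^{-2d}e^{-|t|^2/r^2-2id\omega\cdot t}\,dt,\\
T(b)f&=Z^{-1}\iint b\,c_f\,\chi^2G_{y,\omega}^2\,d\omega\,dy,
\end{align*}
where $Z=\int\chi^3e^{-2|t|^2/r^2}dy$ is comparable to $Z_1$. Fourier inversion gives $T(1)f=f$, and Plancherel's theorem gives $\|T(b)f\|_s\lp\sup|b|\,\|f\|_s$.

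Call a form \emph{slow of size $A$} if, for each $y$, it agrees up to $\simeq$ at the real points of the complex ball $|t|\le8\lambda^3/d$ with a holomorphic function bounded on that ball by $A|\ell_y|^{2d}$.

\begin{lemma}\label{short}
Let $f$ be a form with $\|f\|_s\le1$ and let $|b|\le C$.
\begin{enumerate}
\item The region $\omega\notin(1+\delta)\Omega_y$ contributes negligibly to $T(b)f$.
\item A slow form $f'$ of size $1$ satisfies $|L(f')|\lp L(\sigma)+\varepsilon\Gamma$.
\item If $b$ vanishes for $\omega\notin(1-\delta)\Omega_y$, then $T(b)f\simeq f_0$ for a form $f_0$ with
$$|L(f_0)|\lp\min\big(\delta^{-m/2}\|f\|_\infty,\ d^{m/4}\big)L(\sigma)+\varepsilon\Gamma.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose a unit vector $v$ with $\omega\cdot v\ge(1+\delta)H_y(v)$ and shift the contour in $c_f$ by $-irv$. By \eqref{expand} this gains a factor $e^{-c\delta dr}=e^{-c\lambda^2}$. The region $|\re t|\ge\lambda r$ is negligible because of the Gaussian. Integration by parts also gives $|c_f|\le d^C|\omega|^{-m-2}$. Together these bounds prove (1).

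Next we prove (3) with $\sigma_\delta$ in place of $\sigma$. Define $f_0$ by replacing $\chi G_{y,\omega}$ with $q_{y,\omega}$. By Cauchy--Schwarz and Plancherel,
$$\int_{\Omega_y}|c_f|\,d\omega\lesssim d^{m/2}\|\chi f^\sharp\|_{L^2}\lp\min\big((dr)^{m/2}\|f\|_\infty,\ (ds)^{m/2}\big).$$
Now apply \eqref{CS}.

For a slow form the shift used in (1), applied to the local holomorphic function, disposes of all $\omega\notin\frac12\Omega_y$. So (2) follows from the case $\delta=1/2$ just proved.

Finally, for $\delta=d^{-1/4}$ the form $\sigma_\delta$ is slow of size $O(1)$. Its local holomorphic function at $y$ is $Z_1^{-1}\int_{|y'-y|<\lambda r}G_{y',0}^2\,dy'$. By (2), $L(\sigma_\delta)\lp L(\sigma)+\varepsilon\Gamma$, which completes (3).
\end{proof}

From now on $T$ refers to $\delta=d^{-1/4}$.

\section{Gaussian Beams.}
Fix orthonormal coordinates and write $(\theta,w)$ for $(\cos\theta,\sin\theta,w)$. The oriented lines near $w=0$ are
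$$w=a_\alpha(\theta)=\alpha_1\cos\theta+\alpha_2\sin\theta,\qquad\alpha\in\R^{2k}.$$
Given $\alpha$, put $v=w-a_\alpha(\theta)$, $u=e^{i\theta}$, $\zeta=u^2$ and $Y=uv$. Multiplying the point by $u$ shows that $(\zeta,Y)$ is an affine chart of $\C P^m$. In it, one half of the complexified line is the disc $|\zeta|\le1$, $Y=0$. For small constants $r_0\ll c_1$, consider the neighborhoods of this disc given by
$$D(\rho)=\{|Y|<r_0,\ |u|\,|\im v|<c_1(\im\theta+\rho)\},$$
where the second condition is void at $\zeta=0$. A holomorphic function $F(\zeta,Y)$ defines a section $\kappa$ of $\mathcal O(d)$, equal to $e^{dF}$ in this chart. In the coordinates $(\theta,v)$ it is $\kappa=e^{d\Phi}$, where $\Phi=F-i\theta$.

\subsection{Construction of the Beams.}
\begin{lemma}\label{beam}
There is a constant $\alpha_0>0$ and a family of holomorphic functions $F=F_\alpha$ on $D(s)$, smooth in $\alpha$ for $|\alpha|<\alpha_0$, with the following properties.
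\begin{enumerate}
\item At real points, $c|v|^2-Cs^2\le\varphi-\re\Phi\le C(|v|^2+s^2)$.
\item For $|Y|\le4\lambda s$, the first derivatives of $F$ in $(\zeta,Y,\alpha)$ are bounded. Those of order $j\ge2$ involving $\alpha$ at most once are $\tO(s^{2-j})$.
\item At real points of the line $\xi=\{v=0\}$, the differential of $\Phi$ is $\nabla\varphi+i\omega_\xi+\tO(s)$.
\item For $|Y|\le4\lambda s$ we have $|\kappa|e^{-dV}\le C$. This quantity is negligible if moreover $|Y|\ge\lambda s$ or the point lies outside $D(s_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(h,g)$ be the data of the line $\alpha$. Convolve them with a Gaussian of width $s$. Let $F_0,F_1$ be the power series in $u$, real at $u=0$, whose real parts for real $\theta$ are these convolutions. With $\nu=\mu(\theta)\cdot v$, put
$$E(\theta,v)=(F_0-\nu F_0'+v\cdot F_1)(\theta+\nu).$$
For $\im\theta$ near $1$ and small $v$, expand $E$ in the monomials $u^lv^\beta$. Only $l\equiv|\beta|\pmod2$ occur. Let $E_-$ be the sum of the terms with $l<|\beta|$. By Cauchy's estimates, $E_-$ is holomorphic and bounded for $-1<\im\theta<2$ and small $v$. Likewise $E-E_-$ is holomorphic and bounded in $(\zeta,Y)$ for $|\zeta|<e^{-1}$ and small $Y$. We have
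$$E=F_0+v\cdot F_1+\big(\nu\,v\cdot F_1'-\tfrac12\nu^2F_0''\big)+\cdots.$$
Hence $E_-$ starts with a quadratic term $E_-^{(2)}$. This term depends continuously on $(h,g)$ and on $s\ge0$.

Given a point of $\mathcal X$, take $s=0$ and choose $\mu$ by Lemma \ref{wirt}. Then $\re E_-^{(2)}-R-B_\mu$ is a quadratic form in $v$ whose coefficients are continuous, $\pi$-periodic and of mean zero. It can therefore be approximated uniformly by $\re P$, with $P$ a polynomial in $(\zeta,Y)$ that is homogeneous quadratic in $Y$. Choose $P$ so that the error is small compared with $B_\mu+c_0|v|^2$. The same $\mu$ and $P$ then work for nearby data and small $s$. By compactness finitely many pairs $(\mu,P)$ suffice, and one pair works for all $|\alpha|<\alpha_0$. We set
$$F=E-E_-+P.$$

For real $(\theta,v)$, $\re E$ differs from the first term on the right of \eqref{tangent} by $O(s^2+s|v|)$. So \eqref{tangent} gives the lower bound in (1) when $r_0$ is small. The upper bound holds because $\nabla\varphi$ is Lipschitz.

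The functions $h'$, $g$ and $\partial_\alpha h$ are Lipschitz in $\theta$, and $\partial_\alpha g$ is bounded. The smoothed conjugate function kernel has $L^1$ norm $O(\lambda)$. So for $\im\theta\ge-2s$ the functions $F_0''$, $F_1'$, $\partial_\alpha F_0'$, $\partial_\alpha F_1$ are $O(\lambda)$, and each further $\theta$-derivative costs $O(1/s)$. If $c_1$ and $r_0$ are small, then $\im(\theta+\nu)\ge-2s$ on $D(s)\cap\{\im\theta<2\}$. This gives (2).

At $v=0$ the differential of $\Phi$ is $(F_0'-i,F_1)$, whose real part is $\nabla\varphi+O(s)$. Computing the normal derivative of the harmonic function $V$ on the line of slope $\beta$ through $(\theta,0)$, we find
$$H(1,\beta)=1+\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}\frac{\varphi(\theta+t,\beta\sin t)-h(\theta)}{\sin^2t}\,dt.$$
The conjugate function kernel on antiperiodic functions is $1/(2\pi\sin t)$. Hence $\nabla H(1,0)=(1-\im F_0',-\im F_1)+\tO(s)$, the error coming from the smoothing. This is (3).

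For (4), fix a small $c_2<c_1$. Suppose first that $|u||\im v|<c_2\im\theta$. Then the point lies on a half of a complexified real line, and this half is contained in $D(s)$. On it $V-\re\Phi$ is harmonic and $|Y|^2$ is subharmonic. So (1) gives $V-\re\Phi\ge c|Y|^2-Cs^2$.

Otherwise write $(\theta,v)=x+iy$. Then $|y|\lesssim\lambda s$, and $y$, if nonzero, makes an angle at least $c$ with $(1,0)$. Let $H$ be taken at $(\re\theta,0)$. By Lemma \ref{weight} and (1)--(3),
\begin{align*}
(V-\re\Phi)(x+iy)&=(\varphi-\re\Phi)(x)+H(y)-\nabla H(1,0)\cdot y+\tO(s|y|)\\
&\ge c|\re v|^2+c|y|-Cs^2.
\end{align*}
Points outside $D(s_1)$ fall under this second case and have $|y|\gtrsim s_1$. This proves (4).
\end{proof}

Let $(\tau_\alpha,\eta_\alpha)\in\R\times\R^k$ be the imaginary part of the gradient of $\Phi_\alpha$ in $(\theta,w)$ at the real point $(\theta,a_\alpha(\theta))$.

\begin{lemma}\label{coords}
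For each real $\theta$ the map $\alpha\mapsto(a_\alpha,\eta_\alpha)$ is injective, with Jacobian of absolute value comparable to $1$. The map and its inverse have derivatives $\tO(1)$, including the derivatives in $\theta$.
\end{lemma}
\begin{proof}
Use $a=a_\alpha(\theta)$ and $\beta=a_\alpha'(\theta)$ as coordinates for $\alpha$. We have $\eta=\im F_1=\frac1{2\pi}\int g(\theta-t)K_s(t)\,dt$, where $K_s$ is the smoothed kernel $1/\sin t$. Now $\partial_\beta g(\theta-t)=-\sin t\,D_v^2\varphi(\theta-t,0)$, and $K_s(t)\sin t=1+O(s^2/(s^2+\sin^2t))$. Hence $\partial_\beta\eta=-\av{D_v^2\varphi}+O(s)$. By \eqref{xray}, $-\eta$ is a strongly monotone function of $\beta$, which ranges over a ball. The rest follows from Lemma \ref{beam}(2).
\end{proof}

\subsection{Expansion in Beams.}
For $F=F_\alpha$ put
$$Q_\alpha(\theta,w,w')=\int_0^1\nabla_wF\big(\theta,w'+t(w-w')\big)\,dt,$$
so that $(w-w')\cdot Q_\alpha=F(\theta,w)-F(\theta,w')$. Let $J_\alpha$ be the Jacobian determinant of $\alpha\mapsto(Q_\alpha,a_\alpha)$ at fixed $(\theta,w,w')$. It is also the Jacobian of $(Q_\alpha/u,ua_\alpha)$, and both of these are holomorphic in $(\zeta,uw,uw')$. So $J_\alpha$ is holomorphic in $(\zeta,Y,Y')$, including at $\zeta=0$. By Lemma \ref{beam}(2) it is $\tO(1)$ for $|Y|,|Y'|\le4\lambda s$.

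Let $\varpi(v')$ be $e^{-C_0d|v'|^2}$ times a smooth even cutoff that equals $1$ for $|v'|\le\lambda s$ and vanishes for $|v'|\ge2\lambda s$. Here $C_0$ is large compared with the constants in Lemma \ref{beam}(1). Let $\gamma$ be the centered Gaussian density of variance $s_1^2$. For a form $f$ of degree $2d$ define
\begin{align}
A^0_\alpha(\theta,v)&=C_1d^{3k/2}\int_{\R^k}(f\kappa_\alpha^{-2})(\theta,v')\,J_\alpha(\theta,v,v')\,\varpi(v')\,dv',\label{A0}\\
A_\alpha(\theta,v)&=\int_\R\gamma(t)A_\alpha^0(\theta+t,v)\,dt.\notag
\end{align}
The complex normalizing factor $C_1$, of modulus comparable to $1$, is fixed in Lemma \ref{symbol}.

For real $v'$ the integrand in \eqref{A0} is holomorphic in $(u,Y)$, and the integral is even in $u$. So $A_\alpha^0$ and $A_\alpha$ are holomorphic on $D(s)\cap\{|Y|<4\lambda s\}$. By Lemma \ref{beam}(1) and the maximum principle in $u$, they are at most $d^C\|f\|_\infty$ for $|u|\le1$.

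Let $\psi(\alpha)\ge0$ be a fixed smooth function with compact support in $|\alpha|<\alpha_0$. At real points put
$$Sf=\int\psi(\alpha)\,\kappa_\alpha^2A_\alpha\,d\alpha,$$
with the integrand cut off smoothly in $\lambda s\le|v|\le2\lambda s$, where it is negligible.

Let $\chi_{w_0}$ be a smooth bump of radius $20\lambda s$, equal to $1$ for $|w-w_0|\le10\lambda s$. Let $\mathcal F$ be the Fourier transform in $w$, and put
$$W(f)=\sup_{\theta,\ |w_0|\le1}\int_\R\frac{e^{-|\theta-\theta'|/s_1}}{s_1}\int_{|\eta|\le Cd}\big|\mathcal F\big(\chi_{w_0}f^\sharp(\theta',\cdot)\big)(\eta)\big|\,d\eta\,d\theta'.$$
The inner integral is $\lesssim d^{k/2}\|\chi_{w_0}f^\sharp(\theta',\cdot)\|_{L^2}$. Using also Cauchy--Schwarz in $\theta'$, we get
\begin{equation}\label{W}
W(f)\lp\min\big(d^{k/4}\|f\|_\infty,\ d^{m/4}\|f\|_s\big).
\end{equation}

\begin{lemma}\label{cost}
If $\|f\|_s\le1$, then $Sf\simeq f_1$ for a form $f_1$ with $|L(f_1)|\lp(1+W(f))L(\sigma)+\varepsilon\Gamma$.
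\end{lemma}
\begin{proof}
For real $\theta$ let $b_\alpha(\theta)$ be the supremum of $|A_\alpha^0(\theta,v)|$ over $|v|<3\lambda s$, $|\im v|<c_1s/2$. Put
$$b_\alpha^*(\theta)=1+s_1^{-1}\int_\R e^{-|\theta-\theta'|/s_1}b_\alpha(\theta')\,d\theta'.$$
Moving the contour in the definition of $A_\alpha$ to the real axis gives $|A_\alpha|\lesssim b_\alpha^*(\re\theta)$ on $D(2s_1)\cap\{|Y|<2\lambda s,\ \im\theta\le s_1\}$.

The function $\log b_\alpha^*$ is $\pi$-periodic and $s_1^{-1}$-Lipschitz, with values in $[0,C\lambda]$. Let $O_\alpha(\zeta)$ be the outer function on $\im\theta>-3s_1$ with boundary modulus $(b_\alpha^*)^{1/2}$. Then $1\le|O_\alpha|\le d^C$. For $|\im\theta|\le2s_1$ the Poisson formula gives
$$\big|\log|O_\alpha|^2-\log b_\alpha^*(\re\theta)\big|\lesssim\int\min(|t|,\lambda)\frac{dt}{1+t^2}\lesssim\log\lambda.$$

Now factor
$$\kappa_\alpha^2A_\alpha=(\kappa_\alpha O_\alpha)\,(\kappa_\alpha A_\alpha/O_\alpha).$$
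By Lemma \ref{beam}(4), Lemma \ref{horm} applies to both factors on $D(2s_1)\cap\{|Y|<2\lambda s\}$. It gives forms $q_\alpha,q_\alpha'$ of degree $d$. Put $f_1=\int\psi\,q_\alpha q_\alpha'\,d\alpha$. By \eqref{CS},
$$|L(f_1)|\le L(f_2),\qquad f_2=\int\psi\,(|q_\alpha|^2+|q_\alpha'|^2)\,d\alpha.$$

We claim that $f_2$ is slow. If $G$ is either factor, then $|G|^2$ extends holomorphically as $G(z)\overline{G(\bar z)}$. Within distance $O(\lambda^3/d)$ of a real point, Lemma \ref{beam} gives $|\kappa_\alpha(z)\kappa_\alpha(\bar z)|\lesssim N^{2d}(\re z)$. Lines with $|v|\ge\lambda s$ at that point contribute negligibly. So $f_2$ is slow of size
$$\tO\Big(\sup_{\theta,w_0}\int_{|a_\alpha(\theta)-w_0|\le2\lambda s}\psi(\alpha)\,b_\alpha^*(\theta)\,d\alpha\Big).$$

In $b_\alpha^*(\theta)$ only $|\theta'-\theta|\le\lambda^2s_1$ matters. For such $\theta'$, Lemma \ref{beam} shows that
$$A_\alpha^0(\theta',v)=d^{3k/2}\int\chi_{w_0}f^\sharp(\theta',w')\,e^{-2id\eta_\alpha\cdot w'}B(w')\,dw'.$$
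Here $B$ is supported in a ball of radius $2\lambda s$, and its derivatives of order $j$ are $\tO(s^{-j})$, uniformly in $v$. Hence for every $j$,
$$b_\alpha(\theta')\lp d^{3k/2}s^k\int\big|\mathcal F(\chi_{w_0}f^\sharp)(\eta)\big|\,(1+s|2d\eta_\alpha-\eta|)^{-j}\,d\eta.$$
We integrate in the coordinates of Lemma \ref{coords}. The variable $\eta_\alpha$ contributes $(sd)^{-k}$ and $a_\alpha$ contributes $\tO(s^k)$. These factors cancel $d^{3k/2}s^k$, and the region $|\eta|>Cd$ is negligible. So $f_2$ is slow of size $\tO(1+W(f))$, and Lemma \ref{short}(2) finishes the proof.
\end{proof}

It remains to identify the operator $S$. For $x=(\theta,w)$ and $\omega=(\tau,\eta)$ put
$$b_\psi(x,\omega)=\psi(\alpha)\exp\big(-2d^2s_1^2(\tau-\tau_\alpha)^2\big),$$
where $\alpha$ is determined by $(a_\alpha,\eta_\alpha)=(w,\eta)$. If there is no such $\alpha$, put $b_\psi=0$. Since $ds_1=\lambda^4$, Lemma \ref{coords} shows that $b_\psi$ has Lipschitz constant $\tO(1)$. It is negligible outside a bounded set of $\omega$.

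\begin{lemma}\label{symbol}
For a suitable $C_1$ we have $\|Sf-T(b_\psi)f\|_s\lp\delta\|f\|_s$.
\end{lemma}
\begin{proof}
We work in the coordinates $(\theta,w)$, within distance $\tO(s)$ of a point $x_0$. We compare both operators, acting on $f^\sharp$, with the Fourier multiplier $\mathcal M$ that multiplies $e^{2id\omega\cdot x}$ by $b_\psi(x_0,\omega)$. Cutoffs in regions where the Gaussians are negligible are left implicit.

\emph{The operator $S$.} Fix $\theta$ and $|t|\le\lambda s_1$, and put $\theta'=\theta+t$. The corresponding part of $S$ maps $f^\sharp(\theta',\cdot)$ to a function of $w$. By Lemma \ref{beam},
$$\frac{(\kappa_\alpha^2)^\sharp(\theta,w)}{(\kappa_\alpha^2)^\sharp(\theta',w)}=e^{-2idt\tau_\alpha}(1+\tO(s)).$$
Replacing $v=w-a_\alpha(\theta)$ by $w-a_\alpha(\theta')$ changes $J_\alpha$ by $\tO(s)$. Both errors give amplitudes of size $s$ at scale $s$ on $\R^k$, with $(y,\omega)=(a_\alpha,\eta_\alpha)$. By Lemma \ref{CV}, up to an operator of norm $\tO(s)$ the kernel is $C_1d^{3k/2}\int\Psi\,\Theta_1$. Here $\Psi=\psi e^{-2idt\tau_\alpha}$, everything is evaluated at $\theta'$, and for $0\le\rho\le1$
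\begin{align*}
\Theta_\rho&=e^{2d(w-w')\cdot Q^\rho}\,\varpi(w'-a)\;\mathrm dQ^\rho_1\wedge\dots\wedge\mathrm dQ^\rho_k\wedge\mathrm da_1\wedge\dots\wedge\mathrm da_k,\\
Q^\rho&=\rho\,(Q_\alpha-Q_*)+(1-\rho)\big(i\eta_\alpha-(w-w')\big).
\end{align*}
The differentials are taken in $\alpha$. The function $Q_*$ is defined like $Q_\alpha$ with $\varphi_*$ in place of $F$, so it does not depend on $\alpha$.

The form $\Theta_\rho$ is the pullback of a closed form on $\C^k\times\R^k$ by $\alpha\mapsto(Q^\rho,a)$. Therefore $\partial_\rho\Theta_\rho=\mathrm d\Xi_\rho$, where $\Xi_\rho$ is the alternating sum of the forms obtained by replacing one $\mathrm dQ^\rho_j$ with $Q^1_j-Q^0_j$. By Stokes' theorem,
$$\int\Psi\,(\Theta_1-\Theta_0)=-\int_0^1\!\!\int\mathrm d\Psi\wedge\Xi_\rho\;d\rho.$$
By Lemma \ref{beam}(1), the product of the exponential and $\varpi$ is $O(e^{-cd(|v|^2+|v'|^2)})$ for $\rho=1$. The same bound is clear for $\rho=0$, so it holds for all $\rho$. By Lemma \ref{beam}(2) and (3), $Q^\rho-i\eta_\alpha=\tO(s)$, while $\mathrm dQ^\rho$ and $\mathrm d\Psi$ are $\tO(1)$. Each derivative in $w$ or $w'$ costs $\tO(1/s)$. So the right side again has an amplitude of size $s$, and we may replace $\Theta_1$ by $\Theta_0$.

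The kernel is now a constant multiple of
$$d^{3k/2}\iint\Psi\,e^{2id\eta\cdot(w-w')-2d|w-w'|^2}\varpi(w'-a)\,da\,d\eta.$$
As a function of $(\theta',a,\eta)$, $\Psi$ has Lipschitz constant $\tO(1)$. Freezing $(\theta',a)$ at $x_0$ thus costs another $\tO(s)$. For the right choice of $C_1$, what remains is the multiplier $\Psi(x_0,\cdot)$ averaged against a Gaussian of width comparable to $s$. This average is $\Psi(x_0,\cdot)+\tO(s)$. Integrating against $\gamma(t)$ gives $S=\mathcal M+\tO(s)$.

\emph{The operator $T(b_\psi)$.} Express the covector $\omega$ at $y$ in the coordinates $(\theta,w)$. We make three changes to the kernel.
\begin{itemize}
\item We replace the coordinate $t$ by its linearization at $y$. The relative error is $\tO(dr^2)=\tO(s)$.
\item We replace $(\ell_y/N_*)^{2d}$ by its value at $y$. The relative error is $\tO(r/s)=\tO(\delta)$.
\item We freeze at $x_0$ the symbol, the Jacobians and the quadratic forms in the Gaussians. The error is $\tO(s)$.
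\end{itemize}
Each error is an amplitude of the stated size at scale $r$ on $\R^m$, so Lemma \ref{CV} applies. What remains is the multiplier $b_\psi(x_0,\cdot)$ averaged against a Gaussian of width comparable to $1/(dr)\le\delta$. Hence $T(b_\psi)=\mathcal M+\tO(\delta)$.
\end{proof}

\subsection{Proof of the General Bound.}
\begin{proof}[Proof of Theorem \ref{main}.]
Cover the manifold of oriented lines by a bounded number of charts $|\alpha|<\alpha_0$. Let $\psi_j$ be a smooth partition of unity subordinate to them, let $S_j$ be the corresponding operators, and let $W$ now denote the maximum over the charts.

Let $\xi$ be an oriented line through $x$. We claim that
$$b_{\psi_j}(x,\omega_\xi)=\psi_j(\xi)+\tO(s).$$
If $\xi$ is in the $j$-th chart, this follows from Lemma \ref{beam}(3). If not, then $\xi$ is at distance at least $c$ from the support of $\psi_j$. So $|\omega_\xi-(\tau_\alpha,\eta_\alpha)|\ge c$ for every line $\alpha$ through $x$ in that support. When the $\eta$-components agree, the $\tau$-components differ by at least $c$, and $b_{\psi_j}(x,\omega_\xi)$ is negligible. This proves the claim.

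It follows that $b=1-\sum_jb_{\psi_j}$ is $\tO(\delta)$ on the shell $(1+\delta)\Omega_x\setminus(1-\delta)\Omega_x$. Let $f$ be a complex form with $\|f\|_s=1$, and write
$$f=\sum_jT(b_{\psi_j})f+T(b)f.$$
Apply Lemmas \ref{symbol} and \ref{cost} to the sum. Split $b$ into its parts inside, on and outside the shell, and apply Lemma \ref{short} to the first and last. This writes $f$ as the sum of the forms given by Lemmas \ref{cost} and \ref{short}(3), and a remainder of norm $\|\cdot\|_s\lp\delta$. The remainder is a form, since all the other terms are. By homogeneity, every form $f$ satisfies
$$|L(f)|\lp\Big(\|f\|_s+W(f)+\min\big(d^{m/8}\|f\|_\infty,\ d^{m/4}\|f\|_s\big)\Big)L(\sigma)+\delta\,\Gamma\|f\|_s.$$

By \eqref{W} this gives $\Gamma\lp d^{m/4}L(\sigma)+\delta\Gamma$. Since $\Gamma$ is finite, $\Gamma\lp d^{m/4}L(\sigma)$. Substituting this back, we obtain
\begin{equation}\label{final}
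|L(f)|\lp\big(W(f)+d^{m/8}\|f\|_\infty+d^{k/4}\|f\|_s\big)L(\sigma).
\end{equation}
For $n\ge3$ we have $m/8\le k/4$. So \eqref{W} gives $|L(f)|\lp d^{k/4}\|f\|_\infty L(\sigma)$.

For $f$ as in the theorem, with $C$ large, we conclude that $L(\sigma+f)\ge0$. This holds for every $L$ in the dual of the closed cone $Sq_{n,2d}$, and so $\sigma+f\in Sq_{n,2d}$. The estimate for $\sigma$ is \eqref{sigma}.
\end{proof}

\section{Application to Convex Forms.}
\subsection{Five Variables.}
\begin{proof}[Proof of Theorem \ref{five}.]
Apply Theorem \ref{main} with $N=p^{1/2d}$ and $f=p-\sigma$. Then $|f|\le C\lambda^4d^{-1}N^{2d}$, while $(n-2)/4\le3/4$. So $p=\sigma+f$ is a sum of squares for large $d$.
\end{proof}

\subsection{Four Variables.}
\begin{proof}[Proof of Theorem \ref{four}.]
Let $U=p/N^{2d}$ and $A=d^{1/10}$, so that $1\le U\le A$. Since $p^{1/2d}$ is a norm comparable to $N$, the Hessian of $\log U$ on the sphere is at least $-Cd$. As $0\le\log U\le\lambda$, this forces $|\nabla\log U|\lp\sqrt d$. Hence
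$$|\nabla U|\lp A\sqrt d,\qquad D^2U\ge-CAd.$$
The divergence theorem now shows that $|D^2U|$ has average $\tO(Ad)$ over any ball of radius between $s$ and $\tO(s)$. The same holds for the restriction of $U$ to a slice $\theta=\mathrm{const}$.

With the forms $q_{y,0}$ that define $\sigma$, put
$$\sigma_p=Z_1^{-1}\int U(y)|q_{y,0}|^2dy,\qquad f=p-\sigma_p.$$
Then $L(\sigma_p)\ge L(\sigma)$. Also $\sigma_p/N^{2d}=\bar U+\tO(A/d)$, where $\bar U$ is a symmetric average of $U$ over rotations by angles $\tO(1/d)$. The function $\bar U$ obeys the same derivative bounds as $U$. The difference $U-\bar U$ is $\tO(Ad^{-1/2})$ pointwise, and its $L^1$ average on caps of radius $s$ is $\tO(A/d)$. Thus
$$\|f\|_\infty\lp Ad^{-1/2},\qquad\|f\|_s\lp Ad^{-3/4}.$$

It remains to bound $W(f)$. The error $\tO(A/d)$ contributes $\tO(Ad^{k/4-1})$ by \eqref{W}. On a slice, rescale $w$ by $s$ and consider
$$A^{-1}\chi_{w_0}\,(U-\bar U)\,(N/N_*)^{2d}.$$
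This function is $\tO(d^{-1/2})$ and is supported in a ball of radius $\tO(1)$. Its gradient is $\tO(1)$, and its Hessian has $L^1$ norm $\tO(1)$. Its Littlewood--Paley piece at frequency $2^j$ is therefore $\tO(2^{-j})$ in $L^\infty$ and $\tO(2^{-2j})$ in $L^1$. So the piece has $L^2$ norm $\lp\min(d^{-1/2},2^{-3j/2})$. The $L^1$ norm of the Fourier transform is unchanged by rescaling. Since $k\le2$,
$$W(f)\lp Ad^{k/4-1}+A\sum_{j\ge0}2^{jk/2}\min(d^{-1/2},2^{-3j/2})\lp Ad^{-1/6}.$$

Now \eqref{final} gives $|L(f)|\lp Ad^{-1/8}L(\sigma)=d^{-1/40}L(\sigma)$. For large $d$ it follows that $L(p)\ge0$ for every $L$ in the dual of $Sq_{n,2d}$, and so $p$ is a sum of squares.
\end{proof}

\end{document}
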